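\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\setlist[enumerate]{font=\textup}
\usepackage[hidelinks]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{nota}{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\inv{^{-1}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cs}{\mathrm{C}^*}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Iso}{Iso}

\title[Simplicity of groupoid C*-algebras by averaging]
{Simplicity of reduced groupoid C*-algebras by averaging in isotropy groups}
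\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Boldrini's theorem that a second-countable Hausdorff
minimal étale groupoid with compact unit space has a simple reduced C*-algebra
exactly when its generic isotropy group is C*-simple. A formula for Powers
averages and a positivity argument replace the theory of confined subgroups,
its extension to groupoids, and the use of analytic sets.
\end{abstract}

\maketitle

\section{Introduction}

A discrete group is \emph{$\cs$-simple} if its reduced $\cs$-algebra is simple.
Powers found the first nontrivial example by averaging over conjugates
\cite{Powers}. After Kalantar and Kennedy had characterized $\cs$-simplicity
through the Furstenberg boundary \cite{KK}, Haagerup \cite{Haagerup} and Kennedy
\cite{Kennedy} proved that such averaging works in every $\cs$-simple group.

For a minimal action on a compact space, Ozawa proved that the reduced crossed
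product is simple as soon as one stabilizer is $\cs$-simple, and he asked about
the converse \cite{Ozawa}. Following partial results of Hartman and Kalantar
\cite{HK}, the question was settled for countable groups by Bray and Kennedy
\cite{BK} and, independently, by Boldrini. Boldrini then obtained the following
theorem for groupoids \cite{Boldrini}. In it, $\cs_e(\cG_x^x)$ is the completion
of the isotropy group algebra introduced by Christensen and Neshveyev
\cite{CN1}, whose definition is recalled in Section~\ref{sec:prelim}.

\begin{introthm}[Boldrini]\label{thm:main}
For a minimal, second-countable, locally compact Hausdorff étale groupoid $\cG$
whose unit space $X$ is compact and nonempty, these conditions are equivalent:
\begin{enumerate}
\item $\cs_r(\cG)$ is simple;
\item $\cG_x^x$ is $\cs$-simple for all $x$ in a comeager subset of $X$;
\item $\cs_e(\cG_x^x)$ is simple for all $x$ in a comeager subset of $X$;
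\item $\cs_e(\cG_x^x)$ is simple for some $x\in X$;
\item for some $x\in X$, the group $\cG_x^x$ is $\cs$-simple and
$\cs_e(\cG_x^x)=\cs_r(\cG_x^x)$.
\end{enumerate}
\end{introthm}

The difficult implication is (1)$\Rightarrow$(2). Its proof in \cite{Boldrini}
rests on the simplicity criterion of Kennedy, Kim, Li, Raum and Ursu
\cite{KKLRU}, on Kennedy's theorem on confined subgroups \cite{Kennedy}, and on
the Furstenberg uniformly recurrent subgroup. Because amenability is not a closed
condition in the Chabauty space of a groupoid, it also needs the Lusin--Novikov
theorem and the Baire property of analytic sets.

The proof given here uses none of these. It is organized around one number. For
an element $a$ of a group algebra $\C[H]$, let
\begin{equation}\label{eq:rho}
\rho(a)=\inf\Bigl\{\Bigl\|\frac1n\sum_{i=1}^n t_iat_i\inv\Bigr\|_r\colon
n\geq1,\ t_1,\dots,t_n\in H\Bigr\}.
\end{equation}
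When $a$ has nonnegative coefficients, we show that $\rho(a)$ is the least mass
that $a$ gives to the stabilizer of a point of the Furstenberg boundary. If $H$
is not $\cs$-simple, this is more than half of the total mass for some $a$
supported off the identity, and then $a+a^*$ acts on a boundary orbit by a
diagonally dominant, hence positive, matrix. On the other hand, \eqref{eq:rho}
makes $\rho$ upper semicontinuous at generic units of a groupoid. If (2) fails,
we thus obtain a nonzero self-adjoint element with zero conditional expectation
that is positive in some representation of $\cs_r(\cG)$. That representation
cannot be faithful.

We prove all the implications of Theorem~\ref{thm:main}. Apart from textbook
material and the definition of $\cs_e$, the only input is that a group has a
boundary action with amenable stabilizers (Theorem~\ref{thm:boundary}).

Several ideas are borrowed. The plan of combining Baire category with a boundary
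stabilizer transported along an orbit comes from \cite{BK,Boldrini}.
Lemma~\ref{lem:generic} and Proposition~\ref{prop:converse} are Hausdorff cases
of results of Christensen and Neshveyev \cite[Theorem~5.1 and
Corollary~4.4]{CN2}, for which we include short proofs along their lines.
Lemma~\ref{lem:powers} is a version of Powers' estimate, and
Proposition~\ref{prop:formula} can be seen as a quantitative form of the theorem
of Haagerup and Kennedy. Lemma~\ref{lem:cover} and Corollary~\ref{cor:half}
recast, in dual form, the argument by which Breuillard, Kalantar, Kennedy and
Ozawa show that a quasi-regular representation is not faithful
\cite[Section~3.2]{BKKO}.

\section{Notation and preliminaries}\label{sec:prelim}

\begin{nota}
From now on $\cG$ and $X$ are as in Theorem~\ref{thm:main}. Norms without a
subscript are reduced norms or operator norms, and ideals are closed and
two-sided.
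\end{nota}

\subsection{Groupoid algebras and their representations}
See \cite{Sims} for the basic theory. We write $\cG_x=s\inv(x)$ and
$\cG_x^y=\cG_x\cap r\inv(y)$, and $\lambda_x$ for the regular representation on
$\ell^2(\cG_x)$. Restriction of functions to $X$ extends to a faithful
conditional expectation $E\colon\cs_r(\cG)\to C(X)$. If the support of
$f\in C_c(\cG)$ is covered by $N$ bisections, then $\|f\|\leq N\|f\|_\infty$.

For $f\in C_c(\cG)$, let $f_x\in\C[\cG_x^x]$ be its restriction to $\cG_x^x$.
Compressing $\lambda_x$ to $\ell^2(\cG_x^x)$ shows that $f\mapsto f_x$ extends to
a unital contraction $\theta_x\colon\cs_r(\cG)\to\cs_r(\cG_x^x)$. The algebra
$\cs_e(\cG_x^x)$ is the completion of $\C[\cG_x^x]$ in the $\cs$-norm
\[
\|a\|_e=\inf\{\|f\|\colon f\in C_c(\cG),\ f_x=a\}\geq\|a\|,
\]
see \cite[Theorem~1.8]{CN2}. The equality $\cs_e(\cG_x^x)=\cs_r(\cG_x^x)$ means
that the two norms agree.

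Recall that for an amenable subgroup $K$ of a discrete group $H$, the
quasi-regular representation $\lambda_{H/K}$ is weakly contained in the regular
one. In particular,
\begin{equation}\label{eq:amenable}
\Bigl|\sum_{k\in K}a(k)\Bigr|
=|\langle\lambda_{H/K}(a)\delta_K,\delta_K\rangle|\leq\|a\|
\qquad(a\in\C[H]).
\end{equation}
When $H=\cG_x^x$, there is also a quasi-regular representation of $C_c(\cG)$ on
$\ell^2(\cG_x/K)$,
\[
\pi_K(f)\delta_{\gamma K}=\sum_{g\in\cG_{r(\gamma)}}f(g)\,\delta_{g\gamma K}.
\]
The vector $\delta_K$ is cyclic, and its state $f\mapsto\sum_{k\in K}f(k)$ is
bounded for the reduced norm by \eqref{eq:amenable}. Hence $\pi_K$ extends to
$\cs_r(\cG)$.

Let $D$ be the $*$-subalgebra of $C_c(\cG)$ of functions that vanish outside the
closed set $\Iso(\cG)=\bigcup_x\cG_x^x$. On $D$, each map $f\mapsto f_x$ is a
$*$-homomorphism. For each $y$ in the orbit $r(\cG_x)$, choose
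$\gamma_y\in\cG_x^y$. If $f\in D$, then $\pi_K(f)$ preserves each of the
subspaces $\ell^2(\cG_x^y/K)=\ell^2(\gamma_yH/K)$, and so
\begin{equation}\label{eq:blocks}
\pi_K(f)\cong\bigoplus_{y\in r(\cG_x)}\lambda_{H/K}(\gamma_y\inv f_y\gamma_y)
\qquad(f\in D).
\end{equation}
For trivial $K$ we have $\pi_K=\lambda_x$, and letting $x$ vary we get
\begin{equation}\label{eq:sup}
\|f\|=\sup_{y\in X}\|f_y\|\qquad(f\in D).
\end{equation}

\subsection{Generic units}
Let $\cI$ be the interior of $\Iso(\cG)$. A \emph{bump} at $h\in\cI$ is a
continuous function $u\colon\cG\to[0,1]$ that equals $1$ near $h$ and has compact
support inside an open bisection contained in $\cI$. Then $u\in D$ and
$u_{s(h)}=h$, and $u_y$ is a single element of the group $\cG_y^y$ for all $y$
near $s(h)$.

\begin{lem}\label{lem:generic}
There is an invariant comeager set $Y\subseteq X$ such that, for all $x\in Y$,
\begin{enumerate}
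\item $\cG_x^x\subseteq\cI$;
\item for every $f\in D$, the function $y\mapsto\|f_y\|$ on $X$ is continuous at
$x$;
\item $\cs_e(\cG_x^x)=\cs_r(\cG_x^x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Countably many open bisections cover $\cG$, so images and preimages of meager
sets under $s$ and $r$ are meager. The set $\Iso(\cG)\setminus\cI$ is nowhere
dense, being the boundary of a closed set. Thus (1) fails only on a meager set.

For $f\in D$, faithfulness of the canonical trace of $\cs_r(\cG_y^y)$ gives
\[
\|f_y\|=\sup_{n\geq1}\bigl((f^**f)^{*n}(y)\bigr)^{1/2n}.
\]
So $y\mapsto\|f_y\|$ is lower semicontinuous, and hence its discontinuities form
a meager set. Since $\|f_y-f'_y\|\leq\|f-f'\|$, it is enough to check (2) on a
countable dense subset of $D$. Therefore (1) and (2) hold outside a meager set
$M$, and we take $Y=X\setminus r(s\inv(M))$.

Let $x\in Y$, $a\in\C[\cG_x^x]$ and $\eps>0$. By (1), $a=f_x$ for a linear
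combination $f$ of bumps. By (2), there is a continuous $\chi\colon X\to[0,1]$
with $\chi(x)=1$ that is supported where $\|f_y\|<\|a\|+\eps$. Now \eqref{eq:sup}
gives $\|a\|_e\leq\|\chi f\|\leq\|a\|+\eps$, which proves (3).
\end{proof}

We fix such a set $Y$.

\subsection{The Furstenberg boundary}
We need only the following properties of the Furstenberg boundary. The first
expresses minimality and strong proximality, and the second is
\cite[Proposition~2.7]{BKKO}.

\begin{thm}\label{thm:boundary}
Every discrete group $H$ acts on a nonempty compact Hausdorff space
$\partial_FH$ in such a way that the weak$^*$ closure of the orbit of any
probability measure contains all point masses, and all stabilizers $H_z$ are
amenable.
\end{thm}

\begin{lem}\label{lem:cover}
For every nonempty open $U\subseteq\partial_FH$ and every $\eps>0$, there are
$t_1,\dots,t_n\in H$ such that $\frac1n\sum_i1_{t_iU}>1-\eps$ everywhere on
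$\partial_FH$.
\end{lem}

\begin{proof}
Take $z\in U$ and a continuous $\varphi$ with $0\leq\varphi\leq1_U$ and
$\varphi(z)=1$. Suppose that the convex hull of the translates $t\varphi$ misses
the open convex set $\{\psi\in C(\partial_FH,\R)\colon\psi>1-\eps\}$. By
Hahn--Banach separation, there is then a probability measure $\nu$ with
$\nu(t\varphi)\leq1-\eps$ for all $t\in H$, which contradicts
$\delta_z\in\overline{H\nu}$. So some convex combination of translates exceeds
$1-\eps$. Make its coefficients rational and list the translates with
repetitions.
\end{proof}

\section{Averages of conjugates}

Let $H$ be a discrete group. An \emph{average} of $a\in\cs_r(H)$ is an element
$\frac1n\sum_{i=1}^nt_iat_i\inv$ with $t_i\in H$. Thus $\rho(a)$, defined in
\eqref{eq:rho}, is the infimum of the norms of the averages of $a$. We denote by
$\R_+[H]$ the set of elements of $\C[H]$ with nonnegative coefficients. For such
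an element we put $a(S)=\sum_{h\in S}a(h)$ and $\|a\|_1=a(H)$.

\begin{lem}\label{lem:powers}
If $a\in\C[H]$ vanishes on $H_z$ for some $z\in\partial_FH$, then $\rho(a)=0$.
\end{lem}

\begin{proof}
Choose an open $U\ni z$ with $hU\cap U=\emptyset$ for all $h$ in the support of
$a$. Let $Q$ be the projection of $\ell^2(H)$ onto
$\ell^2(\{t\colon tz\notin U\})$. Then $(1-Q)a(1-Q)=0$, that is,
\[
a=Qa+(1-Q)aQ.
\]
Given $\eps>0$, take $t_1,\dots,t_n$ from Lemma~\ref{lem:cover}. The projection
$Q_i=t_iQt_i\inv$ has range $\ell^2(\{t\colon tz\notin t_iU\})$, so
$\sum_iQ_i\leq\eps n$. For any operators $T_i$ of norm at most $\|a\|$,
\[
\Bigl\|\sum_iQ_iT_i\Bigr\|
\leq\Bigl\|\sum_iQ_i\Bigr\|^{1/2}\Bigl\|\sum_iT_i^*T_i\Bigr\|^{1/2}
\leq n\sqrt\eps\,\|a\|,
\]
and taking adjoints gives the same bound for $\sum_iT_iQ_i$. It follows that
$\|\frac1n\sum_it_iat_i\inv\|\leq2\sqrt\eps\,\|a\|$.
\end{proof}

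\begin{prop}\label{prop:formula}
For every $a\in\R_+[H]$,
\[
\rho(a)=\min_{z\in\partial_FH}a(H_z).
\]
\end{prop}

\begin{proof}
The minimum exists because $a$ has finite support. Fix $z$, and let $a'$ be the
restriction of $a$ to $H_z$. Every average of $a'$ has norm at most $a(H_z)$,
while $\rho(a-a')=0$ by Lemma~\ref{lem:powers}. Hence $\rho(a)\leq a(H_z)$.
Conversely, by \eqref{eq:amenable}, an average $b=\frac1n\sum_it_iat_i\inv$
satisfies
\[
\|b\|\geq b(H_z)=\frac1n\sum_ia(H_{t_i\inv z})\geq\min_{w}a(H_w).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:half}
Let $K$ be the stabilizer of a point $z\in\partial_FH$.
\begin{enumerate}
\item If $a\in\R_+[H]$ and $\rho(a)\geq\frac12\|a\|_1$, then
$\lambda_{H/K}(a+a^*)$ is a positive operator.
\item If $H$ is not $\cs$-simple, then $\rho(h_1+\dots+h_n)>n/2$ for some
$h_1,\dots,h_n$ in $H\setminus\{e\}$, not necessarily distinct.
\end{enumerate}
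\end{cor}

\begin{proof}
(1) Identify $H/K$ with the orbit $Hz$. For $h\in H$, let $P_h$ be the projection
onto $\ell^2(\{w\in Hz\colon hw=w\})$. The unitary $\lambda_{H/K}(h)$ is the
identity on the range of $P_h$, so its real part is at least $2P_h-1$. Hence the
real part of $\lambda_{H/K}(a)$ is at least $\sum_ha(h)(2P_h-1)$. This is a
diagonal operator with entries $2a(H_w)-\|a\|_1$, and these are nonnegative by
Proposition~\ref{prop:formula}.

(2) We first recover the fact, due to \cite{KK}, that some $h\neq e$ fixes a
nonempty open subset of $\partial_FH$ pointwise. Let $J$ be a nonzero proper
ideal of $\cs_r(H)$, and choose $c\in J$ of canonical trace $1$. Choose
$b\in\C[H]$ with $b(e)=0$ and $\|c-1-b\|<\frac12$. The averages of $c$ lie in
$J$, so their distance from $1$ is at least $1$. Thus $\rho(b)\geq\frac12$. By
Lemma~\ref{lem:powers}, the fixed-point sets of the elements in the support of
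$b$ cover $\partial_FH$. These are finitely many closed sets, so one of them, say
that of $h$, has nonempty interior $U$.

Apply Lemma~\ref{lem:cover} to $U$ with $\eps=\frac12$, and put
$h_i=t_iht_i\inv$. Each point of $\partial_FH$ is fixed by $h_i$ for more than
half of the indices $i$, and Proposition~\ref{prop:formula} gives the claim.
\end{proof}

\section{Proof of the main theorem}

For $f\in D$ and $y\in X$, the number $\rho(f_y)$ is computed in the group
$\cG_y^y$.

\begin{lem}\label{lem:usc}
For $f\in D$, the function $y\mapsto\rho(f_y)$ is upper semicontinuous at every
point $x\in Y$.
\end{lem}

\begin{proof}
Let $b=\frac1n\sum_it_if_xt_i\inv$ be an average of $f_x$. Choose a bump $u_i$ at
each $t_i$, and put $f'=\frac1n\sum_iu_i*f*u_i^*\in D$. Then $f'_x=b$, and $f'_y$
is an average of $f_y$ for all $y$ near $x$. By Lemma~\ref{lem:generic}(2),
\[
\limsup_{y\to x}\rho(f_y)\leq\lim_{y\to x}\|f'_y\|=\|b\|.
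\]
Now take the infimum over $b$.
\end{proof}

\begin{prop}\label{prop:nowheredense}
Suppose that $\cs_r(\cG)$ is simple. If $f\in D$ takes nonnegative values and
vanishes on $X$, then the set
\[
B_f=\{x\in Y\colon\rho(f_x)>\tfrac12\|f_x\|_1\}
\]
is nowhere dense in $X$.
\end{prop}

\begin{proof}
Suppose that the closure of $B_f$ contains a nonempty open set $U$. The function
$y\mapsto\|f_y\|_1=\sum_{g\in\cG_y}f(g)$ is continuous, so Lemma~\ref{lem:usc}
gives
\begin{equation}\label{eq:half}
\rho(f_y)\geq\tfrac12\|f_y\|_1
\end{equation}
for all $y\in U\cap Y$. Fix $x\in U\cap B_f$, and multiply $f$ by a continuous
function $X\to[0,1]$ that equals $1$ at $x$ and vanishes outside $U$. After this
change we still have $f_x\neq0$, and by homogeneity \eqref{eq:half} holds on all
of $Y$. In particular, it holds on the orbit of $x$.

Let $H=\cG_x^x$, and let $K$ be the stabilizer of a point of $\partial_FH$. Both
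sides of \eqref{eq:half} are preserved by group isomorphisms, so
Corollary~\ref{cor:half}(1) applies to each of the elements
$\gamma_y\inv f_y\gamma_y\in\R_+[H]$ in \eqref{eq:blocks}. Therefore
$\pi_K(f+f^*)$ is a positive operator.

As $K$ is amenable, $\pi_K$ is a representation of $\cs_r(\cG)$, and by simplicity
it is faithful. So $f+f^*$ is a positive element of $\cs_r(\cG)$. Since
$E(f+f^*)=0$ and $E$ is faithful, $f+f^*=0$. This is impossible, because $f$ is a
nonzero function with nonnegative values.
\end{proof}

\begin{thm}\label{thm:forward}
If $\cs_r(\cG)$ is simple, then the units whose isotropy group is not
$\cs$-simple form a meager set.
\end{thm}

\begin{proof}
The set $\cI\setminus X$ is open and second-countable. Hence there is a countable
family of bumps, all vanishing on $X$, that contains a bump at each point of
$\cI\setminus X$. Let $\mathcal F$ be the countable set of finite sums of members
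of this family, with repetitions allowed.

Suppose that $x\in Y$ and that $\cG_x^x$ is not $\cs$-simple. The elements
$h_1,\dots,h_n$ given by Corollary~\ref{cor:half}(2) lie in $\cI\setminus X$. So
$h_1+\dots+h_n=f_x$ for some $f\in\mathcal F$, and then $x\in B_f$. The set in
the statement is therefore contained in
$(X\setminus Y)\cup\bigcup_{f\in\mathcal F}B_f$, which is meager by
Proposition~\ref{prop:nowheredense}.
\end{proof}

The opposite direction is the criterion of Christensen and Neshveyev.

\begin{prop}\label{prop:converse}
If $\cG_x^x$ is $\cs$-simple and $\cs_e(\cG_x^x)=\cs_r(\cG_x^x)$ for some
$x\in X$, then $\cs_r(\cG)$ is simple.
\end{prop}

\begin{proof}
Let $J$ be a proper ideal. The ideal $J\cap C(X)$ corresponds to a proper
invariant open subset of $X$, so it is zero by minimality. Evaluation at $x$
therefore extends from $C(X)$ to a state $\omega$ of $\cs_r(\cG)$ that vanishes
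on $J$.

Let $f\in C_c(\cG)$. By the Cauchy--Schwarz inequality,
$\omega(f)=\omega(\chi f\chi)$ for every continuous $\chi\colon X\to[0,1]$ with
$\chi(x)=1$. If $f_x=0$, then for each $\eps>0$ the image of the compact set
$\{|f|\geq\eps\}$ under $(r,s)$ misses $(x,x)$. Shrinking the support of $\chi$
then makes $\|\chi f\chi\|_\infty$, and hence $\|\chi f\chi\|$, arbitrarily
small, so $\omega(f)=0$. Thus $\omega(f)$ depends only on $f_x$, and
$|\omega(f)|\leq\|f_x\|_e=\|f_x\|$ for all $f\in C_c(\cG)$. By continuity,
\[
1=\omega(1-b)\leq\|1-\theta_x(b)\|\qquad(b\in J).
\]
If $h\in\cG_x^x$ and $u\in C_c(\cG)$ is supported in a bisection with $u(h)=1$,
then $\theta_x(ub)=h\theta_x(b)$ and $\theta_x(bu)=\theta_x(b)h$. So the closure
of $\theta_x(J)$ is an ideal of $\cs_r(\cG_x^x)$. It does not contain $1$, and
hence $\theta_x(J)=0$.

In particular, the state of the cyclic vector $\delta_x$ of $\lambda_x$ vanishes
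on $J$, so $\lambda_x(J)=0$. For $b\in J$ and $\gamma\in\cG_x$ we get
$E(b)(r(\gamma))=\langle\lambda_x(b)\delta_\gamma,\delta_\gamma\rangle=0$. The
orbit of $x$ is dense, so $E(J)=0$, and therefore $J=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:forward} gives (1)$\Rightarrow$(2), Lemma~\ref{lem:generic}(3)
gives (2)$\Rightarrow$(3), and the Baire category theorem gives
(3)$\Rightarrow$(4). If $\cs_e(\cG_x^x)$ is simple, then its surjection onto
$\cs_r(\cG_x^x)$ is injective, so (4)$\Rightarrow$(5).
Proposition~\ref{prop:converse} gives (5)$\Rightarrow$(1).
\end{proof}

\begin{rem}
If minimality is dropped, the same proof shows that condition (2) holds if and
only if every nonzero ideal of $\cs_r(\cG)$ has nonzero intersection with $C(X)$.
Indeed, minimality was used only in Proposition~\ref{prop:converse}. Given the
intersection property, replace $\pi_K$ in Proposition~\ref{prop:nowheredense} by
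the direct sum of such representations over all points of $Y$. This sum is
faithful on $C(X)$, hence faithful. Conversely, if (2) holds and $J\cap C(X)=0$,
the proof of Proposition~\ref{prop:converse} gives $\theta_x(J)=0$ for a dense
set of units $x$. Then $E(J)=0$, and so $J=0$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Boldrini}
P.~Boldrini, \emph{A characterization of simplicity of reduced groupoid
C*-algebras}, arXiv:2609.21553 (2026).

\bibitem{BK}
T.~Bray and M.~Kennedy, \emph{Simplicity of reduced crossed products},
arXiv:2608.17025 (2026).

\bibitem{BKKO}
E.~Breuillard, M.~Kalantar, M.~Kennedy and N.~Ozawa, \emph{C*-simplicity and the
unique trace property for discrete groups}, Publ. Math. Inst. Hautes Études Sci.
\textbf{126} (2017), 35--71.

\bibitem{CN1}
J.~Christensen and S.~Neshveyev, \emph{(Non)exotic completions of the group
algebras of isotropy groups}, Int. Math. Res. Not. IMRN (2022);
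arXiv:2012.11446.

\bibitem{CN2}
J.~Christensen and S.~Neshveyev, \emph{Isotropy fibers of ideals in groupoid
C*-algebras}, Adv. Math. \textbf{447} (2024); arXiv:2308.10768.

\bibitem{Haagerup}
U.~Haagerup, \emph{A new look at C*-simplicity and the unique trace property of
a group}, arXiv:1509.05880 (2015).

\bibitem{HK}
Y.~Hartman and M.~Kalantar, \emph{Stabilizer subgroups and the simplicity of
reduced crossed products}, arXiv:2605.22430 (2026).

\bibitem{KK}
M.~Kalantar and M.~Kennedy, \emph{Boundaries of reduced C*-algebras of discrete
groups}, J. Reine Angew. Math. \textbf{727} (2017), 247--267.

\bibitem{Kennedy}
M.~Kennedy, \emph{An intrinsic characterization of C*-simplicity}, Ann. Sci. Éc.
Norm. Supér. (4) \textbf{53} (2020), 1105--1119.

\bibitem{KKLRU}
M.~Kennedy, S.-J.~Kim, X.~Li, S.~Raum and D.~Ursu, \emph{The ideal intersection
property for essential groupoid C*-algebras}, arXiv:2107.03980 (2021).

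\bibitem{Ozawa}
N.~Ozawa, \emph{Lecture on the Furstenberg boundary and C*-simplicity}, lecture
notes (2014).

\bibitem{Powers}
R.~T.~Powers, \emph{Simplicity of the C*-algebra associated with the free group
on two generators}, Duke Math. J. \textbf{42} (1975), 151--156.

\bibitem{Sims}
A.~Sims, \emph{Hausdorff étale groupoids and their C*-algebras}, in: Operator
algebras and dynamics: groupoids, crossed products, and Rokhlin dimension,
Birkhäuser, 2020.

\end{thebibliography}

\end{document}
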